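\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{result}{Result}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\OA}{\operatorname{OA}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Z}{\mathbb{Z}}

\title{Short proofs for extremal orthogonal arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An orthogonal array is \emph{extremal} if it has strength $2s-1$ and exactly $s$ Hamming distances occur between its distinct rows. Gavrilyuk and Suda showed that the Delsarte scheme of such an array has a fission scheme with $2s-1$ or $2s$ classes, and they bounded the sum of the $s$ distances from both sides.

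We give short proofs of both theorems, including the eigenmatrices and the cases of equality, from the orthogonality of characters of $\Z_q^n$. The fission scheme comes from a single dimension count. The inequality comes from an exact formula for the sum of the distances, which shows that its two sides are the bounds of Rao and Delsarte on the number of rows. The divisibility condition for tight arrays of strength $3$ is recovered by a parity argument.
\end{abstract}

\maketitle

\section{Introduction}

Delsarte's theory \cite{D} treats orthogonal arrays as designs in the Hamming scheme $H(n,q)$, and studies them through two parameters: the strength $t$ and the \textbf{degree} $s$, which is the number of nonzero distances that occur. When $t\geq 2s-2$, the distances define an $s$-class association scheme on the design \cite[Theorem~5.25]{D}, called its \textbf{Delsarte scheme}.

An \textbf{orthogonal array} $\OA(N,n,q,t)$ is, for us, a set $C$ of $N$ words of length $n$ over $q\geq 2$ symbols whose projection onto any $t$ coordinates is uniformly distributed. Put $m_j=\binom{n}{j}(q-1)^j$. Rao's bound \cite{R} says that $N\geq N_t$, where
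\begin{equation}\label{eq:rao}
N_{2e}=\sum_{j=0}^{e}m_j,\qquad
N_{2e-1}=\sum_{j=0}^{e-1}m_j+\binom{n-1}{e-1}(q-1)^e=N_{2e-2}+\frac{e}{n}\,m_e ,
\end{equation}
and $C$ is a \textbf{tight} $t$-design if $N=N_t$. An array of strength $2s-1$ and degree $s$ is \textbf{extremal}. The term was introduced for block designs by Ionin and Shrikhande \cite{IS}, and was carried over to arrays by Gavrilyuk and Suda \cite{GS}, whose principal results are the following.

\begin{result}[{\cite[Theorem~3.3]{GS}}]\label{res:fission}
Let $C$ be a $(2s-1)$-design with degree $s$ in $H(n,q)$. Split each relation of its Delsarte scheme according to whether two words have the same first symbol. The result is an association scheme, with $2s-1$ classes if $C$ is tight and $2s$ classes otherwise, and its second eigenmatrix is given explicitly by Krawtchouk polynomials.
\end{result}

\begin{result}[{\cite[Theorem~4.1]{GS}}]\label{res:ineq}
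Let $C$ be as above, and let $x_1<\cdots<x_s$ be the numbers of coordinates in which two distinct words of $C$ can agree. Then
\[
\frac{(s-1)(n-s)}{q}\leq \sum_{i=1}^s x_i-\frac{s(s-1)}{2}\leq \frac{s(n-s)}{q}.
\]
The lower bound is attained exactly when $x_1=0$, and the upper bound exactly when $C$ is a tight $2s$-design.
\end{result}

From Result~\ref{res:fission} they deduced that a tight $3$-design in $H(q+2,q)$ with $q>2$ can exist only if $4\mid q$. This sharpens the condition that $q$ be even, which appears in Noda's work \cite{N}.

The proof of Result~\ref{res:fission} in \cite{GS} builds on \cite{GSV}. It cuts $C$ into its $q$ contractions, applies Delsarte's theorem to each of them, determines the degrees within and between the contractions, and assembles the idempotents block by block. Our proof (Theorem~\ref{thm:fission}) stays on $C$. The idempotents are those of \cite{GS}, but we obtain them all at once by partitioning one orthogonal family of characters. There are as many of them as there can be relations, and this finishes the proof. No information about the contractions is needed.

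The proof of Result~\ref{res:ineq} in \cite{GS} follows \cite{IS}. It uses counting in a semilattice, an auxiliary recurrence, determinant evaluations, a row reduction and Melzak's summation formula. We replace all of this by reading off three coefficients of one polynomial (Theorem~\ref{thm:ineq}). This gives the identity
\[
\sum_{i=1}^s x_i-\frac{s(s-1)}{2}=\frac{s}{q}\left(n-s+1-\frac{m_s}{N-N_{2s-2}}\right),
\]
under which Result~\ref{res:ineq} becomes $N_{2s-1}\leq N\leq N_{2s}$.

The tools are classical. Our family of characters is the one used to prove Rao's bound for odd strength (see, e.g., \cite{NCTL}). Counting idempotents against relations is the method of \cite[Theorem~5.25]{D}, which Suda \cite{S} extended to coherent configurations. The annihilator polynomial and its Krawtchouk expansion are due to Delsarte \cite[Section~5.3]{D}. That $N$ determines the distances of an extremal array is part of Levenshtein's theory \cite{L}; see also \cite[Section~2]{BDHSS}. Our contribution is the short route from these ideas to the results of \cite{GS}, and we prove the facts about designs that we use.

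Section~\ref{sect:prelim} fixes the notation. In Section~\ref{sect:fission} we construct the fission scheme and apply it to tight $3$-designs, without the computer calculation of triple intersection numbers used in \cite{GS}. In Section~\ref{sect:distances}, which is independent of Section~\ref{sect:fission}, we prove the inequality.

\section{Preliminaries}\label{sect:prelim}

\subsection{Association schemes}
Consider a partition of $X\times X$, with $X$ finite, into symmetric relations $R_i$, where $R_0$ is the diagonal. Let $\mathcal{A}$ be the real span of their adjacency matrices $A_i$. Thus $\mathcal{A}$ consists of the real matrices that are constant on every $R_i$. The nonempty relations form an \textbf{association scheme} if $\mathcal{A}$ is closed under multiplication. In that case $\mathcal{A}$ has a basis of primitive idempotents $E_j$, and the \textbf{second eigenmatrix} $Q$ is defined by $|X|E_j=\sum_i Q_{ij}A_i$. A \textbf{fission scheme} of a scheme is a scheme whose partition refines the given one. For background see \cite{BI}.

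\begin{lemma}\label{lem:count}
Suppose that at most $r$ of the relations are nonempty, and that $\mathcal{A}$ contains $r$ nonzero mutually orthogonal idempotents. Then exactly $r$ relations are nonempty, and they form an association scheme having these matrices as its primitive idempotents.
\end{lemma}
\begin{proof}
The idempotents are linearly independent and $\dim\mathcal{A}\leq r$. So they form a basis of $\mathcal{A}$, which is therefore closed under multiplication.
\end{proof}

\subsection{Hamming schemes and orthogonal arrays}
We take $\Z_q^n$ as the point set of $H(n,q)$, and write $\partial$ and $\wt$ for the Hamming distance and weight. With $q$ fixed, the \textbf{Krawtchouk polynomials} $K_{n,j}$ are defined by
\[
\sum_{j\geq 0}K_{n,j}(d)z^j=(1+(q-1)z)^{n-d}(1-z)^d .
\]
In particular, $K_{n,j}(0)=m_j$. For $d=n-a$ the right-hand side is $(1-z)^n\bigl(1+\frac{qz}{1-z}\bigr)^a$, so that
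\begin{equation}\label{eq:K}
K_{n,j}(n-a)=\sum_{i=0}^{j}(-1)^{j-i}q^i\binom{n-i}{j-i}\binom{a}{i}.
\end{equation}
Hence $K_{n,j}$ has degree $j$. Let $\omega$ be a primitive $q$-th root of unity. The sum $\sum_{c\neq 0}\omega^{cb}$ over $c\in\Z_q$ is $q-1$ for $b=0$ and $-1$ otherwise. Expanding $\prod_{i}\bigl(1+z\sum_{c\neq0}\omega^{c(x_i-y_i)}\bigr)$ therefore gives
\begin{equation}\label{eq:add}
\sum_{\wt(u)=j}\omega^{u\cdot(x-y)}=K_{n,j}(\partial(x,y))\qquad(x,y\in\Z_q^n).
\end{equation}

Let $C\subseteq\Z_q^n$ have size $N\geq 2$. For $u\in\Z_q^n$, let $v_u$ be the column vector $(\omega^{u\cdot x})_{x\in C}$. A distribution on $\Z_q^t$ is uniform if and only if its nontrivial Fourier coefficients vanish. Since $v_u^*v_w=\sum_{x\in C}\omega^{(w-u)\cdot x}$, it follows that $C$ has strength $t$, i.e., is a \textbf{$t$-design}, if and only if
\begin{equation}\label{eq:orth}
v_u^*v_w=N\delta_{uw}\quad\text{whenever }\partial(u,w)\leq t .
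\end{equation}
To cover the degenerate case $t>n$, we take Eq.~\eqref{eq:orth} as the definition there. If $C$ has degree $s$, we denote its nonzero distances by $\alpha_1<\cdots<\alpha_s$ and put $\alpha_0=0$. Note that $1\leq s\leq n$.

\section{Fission schemes}\label{sect:fission}

\subsection{Idempotents and eigenmatrices}
Write a word as $x=(x_1,x')$, where $x'\in\Z_q^{n-1}$. For $0\leq j\leq s-1$, define real matrices indexed by $C$:
\begin{equation}\label{eq:E}
\begin{aligned}
N\,E_{0,j}(x,y)&=K_{n-1,j}(\partial(x',y')),\\
N\,E_{1,j}(x,y)&=(q\delta_{x_1y_1}-1)\,K_{n-1,j}(\partial(x',y')).
\end{aligned}
\end{equation}
Put $E_*=I-\sum_{j=0}^{s-1}(E_{0,j}+E_{1,j})$ and $L=\sum_{j=0}^{s-1}K_{n-1,j}$. Then $L$ has degree $s-1$, and
\begin{equation}\label{eq:Estar}
N\,E_*(x,y)=N\delta_{xy}-q\,\delta_{x_1y_1}L(\partial(x,y)).
\end{equation}

\begin{lemma}\label{lem:idem}
Let $C$ be a $(2s-1)$-design in $H(n,q)$, where $1\leq s\leq n$.
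\begin{enumerate}
\item The matrices $E_{0,j}$, $E_{1,j}$ and $E_*$ are mutually orthogonal idempotents. The first $2s$ are nonzero, and $E_*$ has rank $N-N_{2s-1}$.
\item If $C$ is tight, then every nonzero distance in $C$ is either $n$ or a zero of $L$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $U=\{u\in\Z_q^n\mid \wt(u')\leq s-1\}$. It consists of the words of weight less than $s$ and the words of weight $s$ with $u_1\neq0$, so $|U|=N_{2s-1}$. Two words of $U$ differ in at most $1+2(s-1)$ coordinates. By Eq.~\eqref{eq:orth}, the vectors $v_u/\sqrt{N}$, $u\in U$, are orthonormal. By Eq.~\eqref{eq:add} for length $n-1$,
\[
E_{0,j}=\frac1N\sum_{u_1=0,\ \wt(u')=j}v_uv_u^*,\qquad
E_{1,j}=\frac1N\sum_{u_1\neq0,\ \wt(u')=j}v_uv_u^* .
\]
The $2s$ ranges of summation are nonempty and partition $U$, and (1) follows.

(2) Now $E_*=O$. By Eq.~\eqref{eq:Estar}, $L(\partial(x,y))=0$ for all distinct $x,y\in C$ that agree in the first coordinate. Permuting the coordinates changes neither the hypotheses nor $L$. So the same holds for all distinct $x,y\in C$ that agree in some coordinate.
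\end{proof}

For $C$ of degree $s$, partition $C\times C$ into the $2s+1$ symmetric relations
\begin{align*}
S_i^{=}&=\{(x,y)\mid \partial(x,y)=\alpha_i,\ x_1=y_1\}\qquad(0\leq i\leq s),\\
S_i^{\neq}&=\{(x,y)\mid \partial(x,y)=\alpha_i,\ x_1\neq y_1\}\qquad(1\leq i\leq s).
\end{align*}
They refine the relations of the Delsarte scheme, and $S_0^=$ is the diagonal. The distance $\partial(x',y')$ equals $\alpha_i$ on $S_i^=$ and $\alpha_i-1$ on $S_i^{\neq}$. In \cite{GS} the same relations are described on the disjoint union of the contractions $\{x'\mid x\in C,\ x_1=c\}$, $c\in\Z_q$, which is a copy of $C$.

Let $M[d_1,\ldots,d_r]$ be the $r\times s$ matrix with entries $K_{n-1,j}(d_i)$, where $1\leq i\leq r$ and $0\leq j\leq s-1$. The next theorem is Result~\ref{res:fission} in full.

\begin{theorem}\label{thm:fission}
Let $C$ be a $(2s-1)$-design with degree $s$ in $H(n,q)$.
\begin{enumerate}
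\item If $C$ is tight, then $\alpha_s=n$, the relation $S_s^=$ is empty, and the other relations form an association scheme of $2s-1$ classes with
\[
Q=\begin{bmatrix}
M[\alpha_0,\ldots,\alpha_{s-1}] & (q-1)M[\alpha_0,\ldots,\alpha_{s-1}]\\
M[\alpha_1-1,\ldots,\alpha_s-1] & -M[\alpha_1-1,\ldots,\alpha_s-1]
\end{bmatrix}.
\]
\item If $C$ is not tight, then all the relations are nonempty, and they form an association scheme of $2s$ classes with
\[
Q=\begin{bmatrix}
M[\alpha_0,\ldots,\alpha_{s}] & \mathbf{c} & (q-1)M[\alpha_0,\ldots,\alpha_{s}]\\
M[\alpha_1-1,\ldots,\alpha_s-1] & \mathbf{0} & -M[\alpha_1-1,\ldots,\alpha_s-1]
\end{bmatrix},
\]
where $\mathbf{c}$ is the column with entries $N\delta_{i0}-qL(\alpha_i)$, $0\leq i\leq s$.
\end{enumerate}
The rows are indexed by the nonempty $S_i^=$ followed by the $S_i^{\neq}$. The columns are indexed by the $E_{0,j}$, then $E_*$ in case $(2)$, and then the $E_{1,j}$.
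\end{theorem}
\begin{proof}
By Eqs.~\eqref{eq:E} and \eqref{eq:Estar}, the idempotents of Lemma~\ref{lem:idem} are constant on each relation.

If $C$ is not tight, then $E_*\neq O$. So there are $2s+1$ nonzero idempotents and at most $2s+1$ nonempty relations.

If $C$ is tight, then some $\alpha_i$ is not a zero of $L$, because $\deg L=s-1$. By Lemma~\ref{lem:idem}(2), $\alpha_s=n$, and hence $S_s^=$ is empty. So there are $2s$ nonzero idempotents and at most $2s$ nonempty relations.

In both cases Lemma~\ref{lem:count} applies. The entries of $Q$ are the right-hand sides of Eqs.~\eqref{eq:E} and \eqref{eq:Estar}.
\end{proof}

\begin{remark}
The proof does not use the existence of the Delsarte scheme, which follows by the same count. Apply Lemma~\ref{lem:count} to the $s+1$ distance relations, the $s$ idempotents $\frac1N\sum_{\wt(u)=j}v_uv_u^*$ with $j<s$, and $I$ minus their sum. The last matrix is nonzero because $N\geq N_{2s-1}>N_{2s-2}$.
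\end{remark}

\subsection{Application: tight $3$-designs}
Let $q>2$ be an integer, and consider a $Q$-polynomial scheme with the Krein array
\begin{equation}\label{eq:krein}
\{b_0^*,b_1^*,b_2^*;c_1^*,c_2^*,c_3^*\}=\{q^2-1,\,q(q-1),\,1;\ 1,\,q,\,q^2-1\}.
\end{equation}
This means that every row $(1,r_1,r_2,r_3)$ of its second eigenmatrix satisfies
\begin{align*}
r_1^2&=(q^2-1)+(q-2)r_1+qr_2,\\
r_1r_2&=q(q-1)r_1+(q-2)(q+1)r_2+(q^2-1)r_3,\\
r_1r_3&=r_2 .
\end{align*}
Here $r_1$ determines $r_2$ and $r_3$ and is a zero of a quartic, so there are at most four solutions. Substitution shows that they are the rows of
\begin{equation}\label{eq:Q3}
Q=\begin{bmatrix}
1&q^2-1&(q-1)^2(q+1)&q-1\\
1&-1&1-q&q-1\\
1&q-1&1-q&-1\\
1&-q-1&q+1&-1
\end{bmatrix}.
\end{equation}
The next statement contains \cite[Theorem~3.4]{GS}, whose conclusion is $q\equiv0,1\pmod 4$.

\begin{theorem}\label{thm:four}
Let $q>2$. If some association scheme has the second eigenmatrix \eqref{eq:Q3}, in particular if some $Q$-polynomial scheme has the Krein array \eqref{eq:krein}, then $4\mid q$.
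\end{theorem}
\begin{proof}
Number the rows and columns of $Q$ from $0$ to $3$. Row $0$ lists the ranks of the $E_j$, so there are $q^3$ points. The matrix $B=q^2(E_0+E_3)$ equals $A_0+A_1$ and satisfies $B^2=q^2B$. Hence $R_0\cup R_1$ is an equivalence relation with $q$ classes of size $q^2$.

The matrix $G=q(E_0+E_1)$ is positive semidefinite of rank $q^2$, and takes the values $1,0,1/q,-1/q$ on $R_0,R_1,R_2,R_3$. It is thus the Gram matrix of vectors in $\mathbb{R}^{q^2}$ among which every class is an orthonormal basis. Fix a class $Y$, and for $x\notin Y$ put $h_x=(qG(x,z))_{z\in Y}$. Then $h_x$ has entries $\pm1$, and $h_x\cdot h_y=q^2G(x,y)$.

Since $GB=q^3E_0$ is the all-one matrix, the entries of every $h_x$ add up to $q$. So any two of these vectors differ in an even number of places, which gives
\[
q^2G(x,y)\equiv q^2\pmod 4\qquad(x,y\notin Y).
\]
Distinct $x,y$ in one class yield $q^2\equiv0$. As $q>2$, we can also take $x,y$ in two different classes other than $Y$, and this yields $\pm q\equiv q^2\equiv 0$.
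\end{proof}

\begin{corollary}[{\cite[Corollary~3.5]{GS}}]\label{cor:four}
If $q>2$ and $H(q+2,q)$ contains a tight $3$-design, then $4\mid q$.
\end{corollary}
\begin{proof}
For $s=2$ and $n=q+2$ we have $K_{n-1,1}(d)=q^2-1-qd$ and $L(d)=q(q-d)$. By Lemma~\ref{lem:idem}(2), the nonzero distances lie in $\{q,q+2\}$. Both occur, since otherwise the four nonzero idempotents of Lemma~\ref{lem:idem}(1) would lie in the span of three adjacency matrices. The eigenmatrix in Theorem~\ref{thm:fission}(1) is then \eqref{eq:Q3} with its last two columns interchanged, and Theorem~\ref{thm:four} applies.
\end{proof}

\begin{remark}
We claim no novelty for these two statements. As noted in \cite[Remark~3.6]{GS}, Theorem~\ref{thm:four} also follows from Kodalen's work on linked systems of symmetric designs \cite{K}. The parity argument is a familiar one for unbiased regular Hadamard matrices; compare \cite[Lemma~6]{BK}. To our recollection, Corollary~\ref{cor:four} already appears, in the language of MDS codes, in the work of Bruen and Silverman \cite{BS}.
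\end{remark}

\section{Hamming distances}\label{sect:distances}

\subsection{Inequalities}
Let $C$ be a $(2s-1)$-design with degree $s$ in $H(n,q)$. In this section $x_i=n-\alpha_{s+1-i}$, so that $0\leq x_1<\cdots<x_s$, and
\[
\theta=\frac{N-N_{2s-2}}{m_s}.
\]
By Eq.~\eqref{eq:rao}, the sizes $N=N_{2s-1}$ and $N=N_{2s}$ correspond to $\theta=s/n$ and $\theta=1$. The following theorem contains Result~\ref{res:ineq}.

\begin{theorem}\label{thm:ineq}
With this notation, $s/n\leq\theta\leq1$ and
\begin{equation}\label{eq:sum}
\sum_{i=1}^sx_i=\frac{s(s-1)}{2}+\frac{s}{q}\left(n-s+1-\frac1\theta\right).
\end{equation}
Consequently,
\[
\frac{(s-1)(n-s)}{q}+\frac{s(s-1)}{2}\leq\sum_{i=1}^sx_i\leq\frac{s(n-s)}{q}+\frac{s(s-1)}{2}.
\]
The lower bound is attained if and only if $x_1=0$, or equivalently $C$ is a tight $(2s-1)$-design. The upper bound is attained if and only if $C$ is a tight $2s$-design.
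\end{theorem}

We use Delsarte's \textbf{annihilator polynomial} $F(d)=N\prod_{i=1}^s(1-d/\alpha_i)$. The next lemma is essentially in \cite[Section~5.3]{D}.

\begin{lemma}\label{lem:ann}
We have $F=K_{n,0}+\cdots+K_{n,s-1}+\theta K_{n,s}$. Moreover, $\theta\leq1$, with equality if and only if $C$ is a tight $2s$-design.
\end{lemma}
\begin{proof}
Write $F=\sum_{j=0}^sf_jK_{n,j}$. Since $F(\partial(x,y))=N\delta_{xy}$ for $x,y\in C$, Eq.~\eqref{eq:add} gives
\begin{equation}\label{eq:NI}
NI=\sum_{\wt(u)\leq s}f_{\wt(u)}\,v_uv_u^*.
\end{equation}
Apply both sides to $v_w$, where $\wt(w)=j\leq s-1$. By Eq.~\eqref{eq:orth} only the term $u=w$ survives, so $f_j=1$. Now $F(0)=N$ gives $f_s=\theta$.

The sum in Eq.~\eqref{eq:NI} has $N_{2s}$ terms of rank at most one. Hence $N\leq N_{2s}$, that is, $\theta\leq1$. If $\theta=1$, then the matrix $H$ with columns $v_u$, $\wt(u)\leq s$, is square and satisfies $HH^*=NI$. Therefore $H^*H=NI$. Every word of weight at most $2s$ is a difference of two words of weight at most $s$, so $C$ is a $2s$-design, and it has size $N_{2s}$. Conversely, a tight $2s$-design has $\theta=1$ by definition.
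\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ineq}]
By Lemma~\ref{lem:ann} and Eq.~\eqref{eq:K}, the polynomial $F(n-a)$ in $a$ is
\[
\frac{N}{\alpha_1\cdots\alpha_s}\prod_{i=1}^s(a-x_i)
=\theta q^s\binom{a}{s}+q^{s-1}\bigl(1-(n-s+1)\theta\bigr)\binom{a}{s-1}+\cdots,
\]
where the omitted terms have degree less than $s-1$. Thus $\theta\neq0$, and the ratio of the coefficients of $a^{s-1}$ and $a^s$ gives Eq.~\eqref{eq:sum}.

Next put $a=0$. We have $K_{n,j}(n)=(-1)^j\binom nj$ and $\sum_{j<s}(-1)^j\binom nj=(-1)^{s-1}\binom{n-1}{s-1}$, so
\[
N\,\frac{x_1\cdots x_s}{\alpha_1\cdots\alpha_s}=(-1)^sF(n)=\binom ns\left(\theta-\frac sn\right).
\]
Hence $\theta\geq s/n$, with equality if and only if $x_1=0$.

The right-hand side of Eq.~\eqref{eq:sum} is strictly increasing in $\theta>0$. Its values at $\theta=s/n$ and $\theta=1$ are the two stated bounds. Lemma~\ref{lem:ann} gives $\theta\leq 1$ and the case of equality there.
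\end{proof}

\subsection{Examples}
We illustrate Eq.~\eqref{eq:sum} with three ternary codes, all of which are listed in \cite{GS}.

\begin{example}
\begin{enumerate}
\item The extended ternary Golay code has $(N,n,s)=(729,12,3)$ and $\theta=1/4=s/n$. Eq.~\eqref{eq:sum} gives $9=0+3+6$, which is the lower bound.
\item The dual of the ternary Golay code has $(N,n,s)=(243,11,2)$ and $\theta=1$. Eq.~\eqref{eq:sum} gives $7=2+5$, which is the upper bound.
\item The code of the Hill cap has $(N,n,s)=(729,56,2)$, distances $36$ and $45$, and $\theta=1/10$. Eq.~\eqref{eq:sum} gives $31=11+20$, whereas the two bounds are $19$ and $37$.
\end{enumerate}
\end{example}

\begin{thebibliography}{99}

\bibitem{BI}
E. Bannai, T. Ito,
{\sl Algebraic Combinatorics I: Association Schemes},
Benjamin/Cummings, Menlo Park, CA, 1984.

\bibitem{BK}
D. Best, H. Kharaghani,
Unbiased complex Hadamard matrices and bases,
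arXiv:1209.4315.

\bibitem{BDHSS}
P. G. Boyvalenkov, P. D. Dragnev, D. P. Hardin, E. B. Saff, M. M. Stoyanova,
Energy bounds for codes and designs in Hamming spaces,
arXiv:1510.03406.

\bibitem{BS}
A. A. Bruen, R. Silverman,
On the nonexistence of certain M.D.S. codes and projective planes,
{\sl Math. Z.} {\bf 183} (1983), 171--175.

\bibitem{D}
P. Delsarte,
An algebraic approach to the association schemes of coding theory,
{\sl Philips Res. Rep. Suppl.} {\bf 10} (1973).

\bibitem{GS}
A. L. Gavrilyuk, S. Suda,
Extremal orthogonal arrays,
arXiv:2512.23459.

\bibitem{GSV}
A. L. Gavrilyuk, S. Suda, J. Vidali,
On tight $4$-designs in Hamming association schemes,
{\sl Combinatorica} {\bf 40} (2020), 345--362.

\bibitem{IS}
Y. Ionin, M. Shrikhande,
$(2s-1)$ designs with $s$ intersection numbers,
{\sl Geom. Dedicata} {\bf 48} (1993), 247--265.

\bibitem{K}
B. Kodalen,
Linked systems of symmetric designs,
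arXiv:1712.02911.

\bibitem{L}
V. I. Levenshtein,
Krawtchouk polynomials and universal bounds for codes and designs in Hamming spaces,
{\sl IEEE Trans. Inform. Theory} {\bf 41} (1995), 1303--1321.

\bibitem{NCTL}
X. Niu, G. Chen, Z. Tian, J. Lei,
Improved bounds for nested orthogonal arrays,
arXiv:2608.07125.

\bibitem{N}
R. Noda,
On orthogonal arrays of strength $3$ and $5$ achieving Rao's bound,
{\sl Graphs Combin.} {\bf 2} (1986), 277--282.

\bibitem{R}
C. R. Rao,
Factorial experiments derivable from combinatorial arrangements of arrays,
{\sl J. Roy. Statist. Soc. Suppl.} {\bf 9} (1947), 128--139.

\bibitem{S}
S. Suda,
$Q$-polynomial coherent configurations,
{\sl Linear Algebra Appl.} {\bf 643} (2022), 166--195.

\end{thebibliography}

\end{document}
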